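\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{pro}[theo]{Proposition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\cR}{\mathcal R}
\newcommand{\cE}{\mathcal E}
\newcommand{\e}{\varepsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\pf}[1]{\medskip\noindent{\bf Proof of #1:}\\}
\newcommand{\step}[1]{\medskip\noindent\underline{\bf #1}: }
\newcommand{\qed}{\hfill$\Box$\medskip}

\title{\bf Existence beyond finite entropy, non-uniqueness and blow-up
for the Groma--Balogh system of dislocation densities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the periodic Groma--Balogh system, in which two densities of edge
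dislocations glide under the shear stress that they create. Cannone, El Hajj,
Monneau and Ribaud proved global existence for data of finite entropy and left
uniqueness open. We extend existence to a class of data of infinite entropy, by
localizing the entropy inequality across the slip lines. We then answer the
uniqueness question in the negative: for every $p<\infty$ there is a datum with
densities in $L^p$ that has a continuum of global solutions, all satisfying the
entropy inequality and the energy equality. Solutions with bounded densities are
unique, but H\"older continuous densities can become unbounded in finite time.
\end{abstract}

\noindent{\small{\bf AMS Classification:} 35A02, 35B44, 35Q74, 74H20, 74H25.}\\
{\small{\bf Key words:} dislocation densities, non-local transport equations,
entropy, Riesz transform, non-uniqueness, blow-up.}

\section{Introduction}

\subsection{Physical motivation and presentation of the model}

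The plastic flow of a crystal is carried by line defects called dislocations.
When they are straight, parallel, of edge type and belong to one slip system, a
cross-section shows points of two signs. These points glide along horizontal
lines, in opposite directions, at a speed proportional to the shear stress.
Groma and Balogh \cite{GB} proposed a mean-field description of this motion. In
the periodic setting of \cite{CEMR} it reads
\begin{equation}\tag{P}\label{P}
\partial_t\rho^\pm=\mp\,u\,\partial_1\rho^\pm,\qquad
u=R_1^2R_2^2(\rho^+-\rho^-),\qquad \rho^\pm(0)=\rho_0^\pm .
\end{equation}
Here $R_i$ is the Fourier multiplier $k_i/|k|$ on $\T^2=\R^2/\mathbb Z^2$, equal
to $0$ at $k=0$. The function $u$ is the stress, and the dislocation densities
are $\theta^\pm=\partial_1\rho^\pm$. We write
\[
\rho=\rho^+-\rho^-,\qquad \theta=\theta^+-\theta^-,\qquad
\kappa=\theta^++\theta^-,\qquad \cR=R_1R_2 .
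\]
For a fixed $L>0$, the data $\rho_0^\pm\in L^2_{loc}(\R^2)$ of \cite{CEMR} satisfy
\begin{enumerate}
\item[(H1)] $\rho_0^\pm(x_1+1,x_2)=\rho_0^\pm(x_1,x_2)+L$,
\item[(H2)] $\rho_0^\pm(x_1,x_2+1)=\rho_0^\pm(x_1,x_2)$,
\item[(H3)] $0\le\theta_0^\pm\in L^1(\T^2)$,
\item[(H4)] $\theta_0^\pm\in L\log L(\T^2)$.
\end{enumerate}

\begin{defi}{\bf (Solutions)}\\
A solution on $[0,T]$ is a pair
$\rho^\pm\in C([0,T];L^1_{loc})\cap L^\infty((0,T);L^2_{loc})$ that satisfies
(H1)--(H3) for a.e.\ $t$, has $u\theta^\pm\in L^1(\T^2\times(0,T))$, and solves
\eqref{P} in the sense of distributions. It has \emph{finite entropy} if also
$\theta^\pm\in L^\infty((0,T);L\log L)$ and $u\in L^2((0,T);H^1)$. A solution is
global if it is defined for all $T$.
\end{defi}

The main theorem of \cite{CEMR} gives a solution of finite entropy on every
$[0,T]$ under (H1)--(H4).

\subsection{Main results}

We first weaken (H4). For a weight $\omega=\omega(x_2)$, set
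\[
S_\omega(t)=\sum_\pm\int_{\T^2}\omega^2\,\theta^\pm\log\theta^\pm\,dx,\qquad
[\omega]^2=\iint_{\T\times\T}\frac{|\omega(x_2)-\omega(y_2)|^2}{|x_2-y_2|^2}\,dx_2\,dy_2 .
\]

\begin{theo}\label{th:ex}{\bf (Global existence beyond finite entropy)}\\
Let $\rho_0^\pm\in L^2_{loc}(\R^2)$ satisfy (H1)--(H3) and
\begin{enumerate}
\item[(H4$'$)] $S_\omega(0)<\infty$ for some $\omega$ with $0<\omega\le1$ a.e.\
and $[\omega]<\infty$.
\end{enumerate}
Then \eqref{P} has a global solution such that, for all $t\ge0$,
\begin{align}
S_\omega(t)+\int_0^t\|\cR(\omega\theta)\|_{L^2}^2&\le S_\omega(0)+CL^2[\omega]^2\,t,
\label{entropy}\\
\frac12\|\cR\rho(t)\|_{L^2}^2+\int_0^t\!\!\int_{\T^2}u^2\kappa&\le
\frac12\|\cR\rho(0)\|_{L^2}^2 .\label{energy}
\end{align}
If $\omega=1$, this solution has finite entropy. Every solution of finite entropy
satisfies \eqref{energy} with equality.
\end{theo}

The case $\omega=1$ is the theorem of \cite{CEMR}, where \eqref{energy} is only
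stated formally.

\begin{rem}{\bf (Data of infinite entropy)}\\
Condition (H4$'$) holds if the entropy is locally finite outside a closed null
set $Z\subset\T$ of slip lines. Indeed, take $\omega=\sum c_j\omega_j$, where the
$\omega_j\ge0$ are smooth cut-offs covering $\T\setminus Z$ and $c_j>0$ tends to
zero fast enough. The densities may then concentrate arbitrarily fast near $Z$.
In particular, given any superlinear Young function, there are admissible data
outside the corresponding Orlicz space.
\end{rem}

One would most like to add uniqueness to the theorem of \cite{CEMR}. The question
is raised there and again in \cite{E10}. The answer is negative, even for data
much better than (H4).

\begin{theo}\label{th:nu}{\bf (Non-uniqueness)}\\
For all $L>0$ and $p<\infty$ there is a datum $\rho_0^\pm\in W^{1,p}_{loc}(\R^2)$,
smooth outside the lines $x_2\in\mathbb Z$ and satisfying (H1)--(H4), with the
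following property. For every $T>0$, \eqref{P} has a continuum of global
solutions of finite entropy that are pairwise distinct on $[0,T]$. All of them
satisfy \eqref{entropy} with $\omega=1$, and \eqref{energy} with equality.
\end{theo}

Uniqueness does hold while the densities are bounded, but boundedness can be lost.

\begin{theo}\label{th:bd}{\bf (Bounded densities: uniqueness and blow-up)}\\
i) Two solutions with the same datum and with
$\theta^\pm\in L^\infty(\T^2\times(0,T))$ coincide on $[0,T]$.\\
ii) For all $L,T>0$ there is a datum satisfying (H1)--(H4), with
$\theta_0^\pm\in C^\alpha(\T^2)$ for every $\alpha<1$, such that no solution on
$[0,T]$ has bounded densities.
\end{theo}

\subsection{Comments on the results and related literature}

Local existence and uniqueness in the plane were proved by El Hajj \cite{E10} for
$\rho^\pm$ of class $C^r$, $r>1$, and by Li, Miao and Xue \cite{LMX} for densities
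in $H^m\cap L^p$, $m>2$, $1<p<2$. Wan and Chen \cite{WC} obtained a long lifespan
for small data. Garroni, van Meurs, Peletier and Scardia \cite{GMPS} extended
finite-entropy existence to other potentials by regularizing the kernel, as we
shall do. For data depending only on $x_1+x_2$, uniqueness holds in Lipschitz and
$H^1$ classes \cite{EF,E07}. We know of no earlier example of non-uniqueness or
blow-up for \eqref{P}.

Several of our tools come from elsewhere. The identity behind \eqref{entropy} is
the IMS localization formula of spectral theory. Symmetrization of the kernel
goes back to Delort and Schochet \cite{De,Sc}, and confinement by high moments
follows work on vorticity \cite{ISG}. The role of vertical walls and of the
semicircle law for this interaction was established by Mora, Rondi and Scardia
\cite{MRS}. Theorem \ref{th:bd} i) is Yudovich's argument \cite{Yu}; see
\cite{Ma} for a related system of vortices. Part ii) accumulates strain over many
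scales, as in \cite{KS,El}. Non-uniqueness is derived from an instability in
\cite{Vi}, and from a cascade going from small to large scales in \cite{CP}. A
compactness step like our last one appears in \cite{Co}. The cascade of walls
built here involves no external force.

We do not obtain existence for arbitrary $L^1$ or measure densities. The datum of
Theorem \ref{th:bd} ii) has $\partial_2\rho_0^+$ logarithmically unbounded, so it
lies outside the classes of \cite{E10,LMX}, and blow-up from smooth data remains
open. In Theorem \ref{th:nu} we do not claim that the densities stay in $L^p$.

\subsection{Notation}

We identify $\T$ with $[-\frac12,\frac12]$. The \emph{line mass} of a density
$\vt$ is $w(x_2)=\int\vt\,dx_1$. Thus $\theta^\pm$ have line mass $L$. We fix an
even function $0\le\chi\in C_c^\infty(-1,1)$ of integral one and put
$\chi_a=a^{-1}\chi(\cdot/a)$. We denote by $\phi_\e$ a radial mollifier, and by
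$\Lambda$ the operator $(-\partial_2^2)^{1/2}$ on $\R$. Constants $C_L$ may depend
on $L$.

\subsection{Organization of the paper}

Section 2 describes the stress and the bilinear term. Section 3 proves Theorem
\ref{th:ex}. Section 4 contains estimates on concentrated densities. They are
used in Section 5 to prove Theorem \ref{th:bd}, and in Section 6 to prove Theorem
\ref{th:nu}.

\section{The stress and the bilinear term}

We have $u=K*\theta$, where $K$ has Fourier coefficients
$k_1k_2^2/(2\pi i|k|^4)$. This kernel is $\partial_1\partial_2^2$ of the periodic
Green function of $\Delta^2$. Hence it is odd in $x_1$, even in $x_2$, and it
differs on $(-1,1)^2$ by a smooth function from
\[
K_0(x)=\frac{x_1(x_1^2-x_2^2)}{4\pi|x|^4}.
\]
Both kernels satisfy $|\nabla^jK|\le C_j|x|^{-1-j}$, and
\begin{equation}\label{K0}
\partial_1K_0=-\frac{x_1^4-6x_1^2x_2^2+x_2^4}{4\pi|x|^6},\qquad
|\partial_1K_0|\le\frac1{4\pi x_2^2},\qquad |K_0|\le\frac{|x_1|}{4\pi x_2^2}.
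\end{equation}
Let $Y=L^2(\T_{x_2};C(\T_{x_1}))$. If $\vt\ge0$ has line mass at most $L$, then
\begin{equation}\label{Y}
\int|fg|\,\vt\le L\|f\|_Y\|g\|_Y,\qquad \|f\|_Y^2\le C\|f\|_{L^2}\|f\|_{H^1}.
\end{equation}
The second bound is the one-dimensional Sobolev inequality on each line.

\begin{lem}\label{le:sym}{\bf (Energy equality and symmetrization)}\\
A solution of finite entropy satisfies \eqref{energy} with equality. Moreover,
for Lipschitz $\psi$ and a.e.\ $t$,
\begin{equation}\label{sym}
\int\psi\,u\,\theta=\frac12\iint(\psi(x)-\psi(y))K(x-y)\theta(x)\theta(y)\,dx\,dy .
\end{equation}
\end{lem}

\pf{Lemma \ref{le:sym}}
Put $K_\e=\phi_\e*\phi_\e*K$. This kernel has the parities of $K$ and satisfies
$|\nabla^jK_\e|\le C_j|x|^{-1-j}$ uniformly in $\e$. Since
$\partial_t\rho=-u\kappa$,
\[
\frac d{dt}\,\frac12\|\phi_\e*\cR\rho\|_{L^2}^2=-\int(K_\e*\theta)\,u\,\kappa .
\]
Identity \eqref{sym} holds with $K_\e*\theta$ and $K_\e$ in place of $u$ and $K$,
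because $K_\e$ is odd. As $K_\e*\theta\to u$ in $L^2((0,T);H^1)$, both statements
follow from \eqref{Y} and dominated convergence.\qed

\section{Existence of solutions}

\subsection{A priori estimates for a regularized system}

Let $(P_\e)$ be the system \eqref{P} with $u=K_\e*\theta$. The kernel is smooth
and the masses are fixed. So, for data satisfying (H1)--(H3), the contraction
argument of Dobrushin \cite{Do} gives a unique global solution
$\rho^\pm(t)=\rho^\pm_0\circ(X^\pm_t)^{-1}$, where $X^\pm$ is the flow of
$\pm ue_1$. The densities depend continuously, in the weak topology of measures,
on $\theta_0^\pm\in L^1$.

\begin{lem}\label{le:ap}{\bf (Uniform estimates)}\\
Under the assumptions of Theorem \ref{th:ex}, the solution of $(P_\e)$ satisfies
\eqref{entropy} and \eqref{energy} with $\phi_\e*\cR$ in place of $\cR$. Moreover
$\int_0^\infty\!\int u^2\kappa\le CL^2$, and
\[
\|\rho^\pm(t)-\rho^\pm(s)\|_{L^2(\T^2)}\le C_L|t-s|^{1/4}\qquad\text{for }|t-s|\le1 .
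\]
\end{lem}

\pf{Lemma \ref{le:ap}}
The energy identity is the computation of Lemma \ref{le:sym}. The initial energy
is at most $CL^2$, since $\cR$ annihilates functions of $x_2$ and $\rho(0)$
oscillates by at most $2L$ on each line.

On a.e.\ line, the change of variables by $X^\pm$ gives
$\frac d{dt}\int\theta^\pm\log\theta^\pm dx_1=\mp\int\theta^\pm\partial_1u\,dx_1$.
The kernel $\partial_1K_\e$ is even, so
\begin{align*}
S_\omega'&=-\iint\omega(x_2)^2\,\partial_1K_\e(x-y)\theta(x)\theta(y)\\
&=-\|\phi_\e*\cR(\omega\theta)\|_{L^2}^2
-\frac12\iint(\omega(x_2)-\omega(y_2))^2\,\partial_1K_\e(x-y)\theta(x)\theta(y).
\end{align*}
We bound $|\partial_1K_\e(x-y)|$ by $C|x_2-y_2|^{-2}$ and integrate first in $x_1$
and $y_1$. The last term is then at most $CL^2[\omega]^2$.

Finally, let $h=\rho^\pm(t)-\rho^\pm(s)$ and $I(x_2)=\int|h|\,dx_1$. By
Cauchy--Schwarz, $\|I\|_{L^2}^2\le L|t-s|\int_s^t\int u^2\kappa$. Since
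$|h|\le I+2L$, we have $\|h\|_{L^2}^2\le\int I(I+2L)\,dx_2$, which gives the last
estimate.\qed

\subsection{Proof of Theorem \ref{th:ex}}

The theorem follows from Lemma \ref{le:sym} and from the next proposition, applied
to a constant sequence of data.

\begin{pro}\label{pr:comp}{\bf (Compactness)}\\
Let $\e_j\to0$. Let $\rho^\pm_{0,j}$ satisfy (H1)--(H3) and converge in
$L^2_{loc}$ to a datum satisfying (H1)--(H3) and (H4$\,'$), with convergence of
$S_\omega(0)$. Then a subsequence of the solutions of $(P_{\e_j})$ converges to a
global solution of \eqref{P} satisfying \eqref{entropy} and \eqref{energy}, which
has finite entropy if $\omega=1$. For every $t$,
$\theta_j^\pm(t)\rightharpoonup\theta^\pm(t)$ weakly in $L^1$.
\end{pro}

\pf{Proposition \ref{pr:comp}}
By Lemma \ref{le:ap}, along a subsequence $\rho^\pm_j(t)\rightharpoonup\rho^\pm(t)$
in $L^2_{loc}$ for every $t$, and $\rho^\pm\in C([0,\infty);L^2_{loc})$. Let
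$A_\delta=\{x\in\T^2:\omega(x_2)>\delta\}$. The entropy of $\theta_j^\pm(t)$ on
$A_\delta$ is bounded, and its mass outside $A_\delta$ is $L|A_\delta^c|$, which
tends to $0$ with $\delta$. Hence $\theta_j^\pm(t)$ converges weakly in $L^1$.
Inequality \eqref{entropy} follows by lower semicontinuity. Fix $T>0$.

\step{Step 1 (strong convergence of the weighted stress)}
Write $\omega u_j=v_j+r_j$, where
\[
v_j=K_{\e_j}*(\omega\theta_j),\qquad
r_j(x)=\int(\omega(x_2)-\omega(y_2))K_{\e_j}(x-y)\theta_j(y)\,dy .
\]
Comparing symbols, $\|\nabla v_j\|_{L^2}\le\|\phi_{\e_j}*\cR(\omega\theta_j)\|_{L^2}$.
So $v_j$ is bounded in $L^2((0,T);H^1)$. Its Fourier coefficients are bounded and
converge for every $t$. Therefore $v_j$ converges in $L^2(\T^2\times(0,T))$, and
by \eqref{Y} in $L^2((0,T);Y)$. When $\omega=1$ this also shows that
$u\in L^2((0,T);H^1)$.

In $r_j$, split the kernel with a smooth cut-off at $|x-y|\le\delta$. The far part
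converges in $Y$ for every $t$, and it is bounded. The near part is at most
\[
CL\int_{|x_2-y_2|\le\delta}\frac{|\omega(x_2)-\omega(y_2)|}{|x_2-y_2|}\,dy_2 ,
\]
so its norm in $Y$ is at most $CL\delta^{1/2}[\omega]$. Thus
$\omega u_j\to\omega u$ in $L^2((0,T);Y)$.

\step{Step 2 (the bilinear term)}
We have $\iint f\theta_j^\pm\to\iint f\theta^\pm$ for continuous $f$. By density
and the bound on line masses, this extends to all
$f\in L^1((0,T)\times\T_{x_2};C(\T_{x_1}))$. Step 1 then allows us to pass to the
limit in $u_j\theta_j^\pm$ and $u_j^2\kappa_j$ on $A_\delta\times(0,T)$. Letting
$\delta\to0$ gives \eqref{energy}. Outside $A_\delta$,
\[
\int_0^T\!\!\int_{A_\delta^c}|u_j|\theta_j^\pm\le
(LT|A_\delta^c|)^{1/2}\Big(\iint u_j^2\kappa_j\Big)^{1/2}\le C_L(T|A_\delta^c|)^{1/2},
\]
and the same bound holds for the limit. Hence $u_j\theta_j^\pm\to u\theta^\pm$ in
the sense of distributions.\qed

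\section{Estimates on concentrated densities}

We call \emph{cluster} a pair of non-negative densities $\vt^\pm$ on $\R^2$,
weakly continuous in time and supported in a fixed compact set, such that
\[
\partial_t\vt^\pm\pm\partial_1\big((K_0*(\vt^+-\vt^-)+f)\,\vt^\pm\big)=0 .
\]
We require that the line masses be bounded, that
$K_0*(\vt^+-\vt^-)\in L^2_tH^1_{loc}$, and that the \emph{outer stress} $f$ be
bounded on the support. The line masses do not depend on time. The proof of
\eqref{sym} applies to clusters, with $K_0$ in place of $K$.

A \emph{packet} is a cluster with only one sign. For either sign it solves
\[
\partial_t\vt+\partial_1\big((K_0*\vt+b)\vt\big)=0,\qquad b=\pm f ,
\]
and we call $b$ its \emph{drift}.

\subsection{Confinement}

\begin{lem}\label{le:mom}{\bf (Moments)}\\
Let $\pi_t$ be probability measures and $\psi$ a bounded function. Suppose that
$M_k=\int|\psi|^kd\pi_t$ is absolutely continuous and satisfies
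\[
M_k'\le k\gamma M_k+k\sigma\sum_{i+j=k-2}M_iM_j\qquad(k\ge2),
\]
where $\gamma$ and $\sigma\ge0$ are bounded functions of $t$. There is an absolute
constant $C$ such that, if $z>0$ is Lipschitz, $z'/z\ge\gamma+C\sigma/z^2$ and
$|\psi|\le z(0)/4$ $\pi_0$-a.e., then $|\psi|\le z(t)$ $\pi_t$-a.e.
\end{lem}

\pf{Lemma \ref{le:mom}}
We show by induction that $M_k\le z^k/(k+1)^2$ for $k\ge2$. This holds at $t=0$.
The induction hypothesis, with $M_0=1$ and $M_1\le M_2^{1/2}$, gives
$M_i\le2z^i/(i+1)^2$ for $i\le k-2$. So the sum is at most $Cz^{k-2}/(k+1)^2$, and
$z^k/(k+1)^2$ is a supersolution of the resulting linear inequality. We conclude
by taking $k$-th roots and letting $k\to\infty$.\qed

\begin{lem}\label{le:conf}{\bf (Confinement of a cluster)}\\
Consider a cluster of total mass $m$, initially supported in $|x_1|\le z(0)/4$,
with $z,\gamma,\sigma$ functions of $t$ as above. Assume, for a suitable absolute
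constant $C$, that
\[
\pm x_1f\le\gamma x_1^2+\sigma\ \text{ on }\ \operatorname{supp}\vt^\pm\cap\{|x_1|\le8z\},
\qquad z'/z\ge\gamma+C(m+\sigma)/z^2 .
\]
Then at time $t$ the cluster is supported in $|x_1|\le z(t)$.
\end{lem}

\pf{Lemma \ref{le:conf}}
Take $\psi=x_1$ and $\pi_t=(\vt^++\vt^-)/m$. We use \eqref{sym}, the bound
$|x_1K_0(x)|\le C$, and
\[
\big||s|^{k-2}s-|s'|^{k-2}s'\big|\le|s-s'|\sum_{i+j=k-2}|s|^i|s'|^j .
\]
They give the hypothesis of Lemma \ref{le:mom}, with $Cm+\sigma$ in place of
$\sigma$, as long as the support lies in $|x_1|\le8z$.

Since $x_1f$ is bounded on the support, the same computation always applies with
$\gamma=0$ and some constant $\sigma$. So a support contained in $|x_1|\le z(t_*)$
at time $t_*$ stays in $|x_1|\le8z(t)$ for a short time after $t_*$. A continuity
argument ends the proof.\qed

All our examples have the form
\begin{equation}\label{data}
\theta_0^\pm=\vt_0^\pm+(L-w^\pm(x_2))\chi_*(x_1),\qquad
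\rho_0^\pm=\int_0^{x_1}\theta_0^\pm .
\end{equation}
The \emph{central part} $\vt_0^\pm\ge0$ is supported in
$\{|x_1|\le\frac1{16},\,|x_2|\le\frac18\}$ and has line mass $w^\pm\le L$. The
fixed function $\chi_*\ge0$ is smooth and even, has integral one, and is supported
in $\frac38\le|x_1|\le\frac12$.

\begin{lem}\label{le:plane}{\bf (Reduction to the plane)}\\
There is $T_0=T_0(L)>0$ such that, for $t\le T_0$, every solution of finite
entropy with datum \eqref{data} has $\kappa=0$ on $\frac18\le|x_1|\le\frac14$. The
restriction $\vt^\pm$ of $\theta^\pm$ to $|x_1|\le\frac18$ has line mass $w^\pm$,
and on $[-\frac15,\frac15]^2$
\[
u=K_0*(\vt^+-\vt^-)+u_b,\qquad |u_b|+|\nabla u_b|\le C_L .
\]
\end{lem}

\pf{Lemma \ref{le:plane}}
Let $\psi(x_1)\ge0$ be smooth and periodic, equal to $0$ where $|x_1|\le\frac1{16}$
or $|x_1|\ge\frac38$, and equal to $1$ on $\frac18\le|x_1|\le\frac14$. Then
\[
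|(\psi^k)'(x_1)-(\psi^k)'(y_1)|\le Ck|x_1-y_1|\sum_{i+j=k-2}\psi(x_1)^i\psi(y_1)^j .
\]
By \eqref{sym}, Lemma \ref{le:mom} applies to $\pi_t=\kappa/(2L)$, with $\gamma=0$
and $z^2=\frac14+CLt$. For $t\le T_0$ we have $z<1$, which is the first claim. The
other claims follow, since $K-K_0$ is smooth and $K$ is smooth away from $0$.\qed

Consequently, the portion of $\vt^\pm$ in a horizontal strip is a cluster whenever
this strip is at positive distance from the rest of the central part.

\subsection{Stability of thin vertical walls}

Let $0\le w\in C_c^\infty(\R)$. Since $K_0(x)$ is $x_1/4$ times the kernel of
$\Lambda e^{-|x_1|\Lambda}$, the wall $w(x_2)\delta_{\{x_1=0\}}$ creates the stress
\begin{equation}\label{wall}
G_w(x_1,\cdot)=\frac{x_1}4\,e^{-|x_1|\Lambda}\Lambda w .
\end{equation}
For a packet of mass $m$, let $c$ and $s$ be the mean and the standard deviation
of $x_1$ under $\vt/m$, and let $\beta$ be the standard deviation of $b$. By
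\eqref{sym} we have $\int(K_0*\vt)\vt=0$, so $c'$ is the mean of $b$.

\begin{lem}\label{le:thin}{\bf (Width of a thin packet)}\\
Consider a packet with $\vt(0)=\chi_a(x_1-c(0))w(x_2)$ and
$\frac14\Lambda w\le\lambda$, where $\lambda>0$. Let $\nu\ge\lambda$ and $b_0>0$,
and assume that $\beta\le(\nu-\lambda)s+b_0e^{\nu t}$. Then
\[
s(t)\le(y_0+b_0/\nu+2b_0t)\,e^{\nu t},
\]
where $y_0$ depends only on $w,\lambda,\nu,a$ and tends to $0$ with $a$.
\end{lem}

\pf{Lemma \ref{le:thin}}
Let $V=-\frac1{4\pi}(\log|x|+x_2^2/|x|^2)$, so that $K_0=-\partial_1V$, and let
$\cE(\vt)=\frac12\iint V(x-y)\,d\vt(x)\,d\vt(y)$. On bounded sets
$|V|\le C+C|\log|x_2||$. So $\cE$ is finite, and continuous under mollification,
on compactly supported measures with bounded line masses. If $h$ is bounded with
compact support, then $\cE(\partial_1h)=\frac12\|\cR h\|_{L^2(\R^2)}^2\ge0$.

Let $\bar\vt=w\,\delta_{\{x_1=c\}}$ and $e=(\cE(\vt)-\cE(\bar\vt))/m$. Note that
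$\cE(\bar\vt)$ does not depend on $c$. The densities $\vt$ and $\bar\vt$ have the
same line mass, and $G_w/x_1\le\lambda$ by \eqref{wall}. Hence
\[
me=\cE(\vt-\bar\vt)-\int\Big(\int_0^{x_1-c}G_w(\xi,x_2)\,d\xi\Big)\vt\,dx
\ge-\frac\lambda2\,ms^2 .
\]
Put $v=K_0*\vt+b-c'$, and use the norm and scalar product of $L^2(\vt/m)$.
Mollifying as in Lemma \ref{le:sym}, we get
\[
e'=-\langle K_0*\vt,v\rangle\le-\|v\|^2+\beta\|v\|,\qquad (s^2/2)'\le s\|v\| .
\]
Define $y\ge0$ by $\frac\nu2y^2=e+\frac{\nu+\lambda}2s^2$. Then $y\ge s$, and
$y_0=y(0)$ tends to $0$ with $a$ by dominated convergence. Moreover
\[
\frac\nu2(y^2)'\le\frac14\big(\beta+(\nu+\lambda)s\big)^2
\le\frac14\big(2\nu y+b_0e^{\nu t}\big)^2 .
\]
The function $(y_0+b_0/\nu+2b_0t)e^{\nu t}$ is a supersolution of this inequality,
and it exceeds $y$ at $t=0$.\qed

\section{Solutions with bounded densities}

The system \eqref{P} is invariant under the \emph{mirror symmetry}
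$\rho^\pm(x)\mapsto-\rho^\pm(-x_1,x_2)$ and under the \emph{central symmetry}
$\rho^\pm(x)\mapsto-\rho^\pm(-x)$. So is $(P_\e)$. Solutions with bounded densities
have finite entropy, since $\|\nabla u\|_{L^p}\le Cp\|\theta\|_{L^p}$ for $p\ge2$.

\pf{Theorem \ref{th:bd} i)}
Let $\rho^\pm$ and $\bar\rho^\pm$ be the two solutions, and
$h^\pm=\rho^\pm-\bar\rho^\pm$. Then $h^\pm\in W^{1,\infty}((0,T);L^4)$ and
\[
\partial_th^\pm\pm u\,\partial_1h^\pm=\mp(u-\bar u)\bar\theta^\pm,\qquad
u-\bar u=\cR^2(h^+-h^-).
\]
Let $H=\sum_\pm\|h^\pm\|_{L^2}^2$. Interpolation between $L^2$ and $L^4$ gives, for
$p\ge2$ and with $C$ independent of $p$,
\[
H'\le\|\partial_1u\|_{L^p}\sum_\pm\|h^\pm\|_{L^{2p/(p-1)}}^2+CH\le Cp\,H^{1-2/p}.
\]
Thus $H(t)\le(2Ct)^{p/2}$. Letting $p\to\infty$ gives $H=0$ for $t<1/(2C)$, and we
iterate.\qed

\pf{Theorem \ref{th:bd} ii)}
Put $h_n=4^{-n}$, for real $n$. Fix $0\le\varphi\in C_c^\infty(1,2)$ of integral
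one. In \eqref{data} we take $\vt_0^-=0$ and
\[
\vt_0^+=\chi_a(x_1)\sum_{n\ge n_0}nh_n\,\varphi(x_2/h_n),
\]
where $n_0\ge2$ is so large that $w^+\le L$, and $a$ is chosen below. The series
converges in $C^\alpha$ for every $\alpha<1$.

Suppose that a solution has bounded densities on $[0,T]$. We may assume
$T\le T_0$. By part i), the solution is mirror symmetric. Hence the densities are
even in $x_1$ and $|u_b|\le C_L|x_1|$. The central part consists of packets
$\vt_n$ of mass $nh_n^2$, lying in the strips $h_n<x_2<2h_n$. Let $u_k=K_0*\vt_k$.

\step{Step 1 (interaction of the packets)}
The strip $k$ is at distance at least $h_k/2$ from any other strip. So, on the
strip $n$,
\begin{equation}\label{far}
|u_k|\le Ckh_k\qquad(k\ne n).
\end{equation}
Since $\vt_k$ is even in $x_1$, the ratio $u_k(x)/x_1$ is the integral against
$\vt_k(y)$ of the average of $\partial_1K_0(\cdot,x_2-y_2)$ over
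$[y_1-|x_1|,y_1+|x_1|]$. Suppose that $k<n$ and that $\vt_k$ is supported in
$|y_1|\le h_k/16$. Then \eqref{K0} gives, with an absolute constant $c>0$,
\begin{equation}\label{compress}
x_1u_k\le-ck\,x_1^2\qquad\text{on the strip $n$, for }|x_1|\le h_k/16 .
\end{equation}

\step{Step 2 (collapse)}
The constants $B$, $c_1$ and $n_1\ge n_0$ are fixed below. Let $\nu_*$ solve
$\nu_*'\log4=c_1\nu_*^2$ with $\nu_*(0)=n_1$. It blows up at
$T_*=\log4/(c_1n_1)$. Assume that $T_*\le T$ and $e^{BT_*}\le2$. Set
\[
\nu=\min(n,\nu_*(t)),\qquad z_n(t)=2^{-8}e^{Bt}h_\nu,\qquad a=2^{-10}h_{n_1}.
\]
We prove by induction on $n$ that $\vt_n$ is supported in $|x_1|\le z_n(t)$ for
$t\le T_*$.

For $k<\nu$ we have $z_k\le h_k/16$ and $8z_n\le h_k/16$, so \eqref{compress}
applies. For $k\ge\nu$ we use \eqref{far}. The outer stress of $\vt_n$ thus
satisfies
\[
x_1f\le\Big(C_L-c\sum_{n_0\le k<\nu}k\Big)x_1^2+C\nu z_n^2\qquad
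\text{for }|x_1|\le8z_n .
\]
Its mass is $nh_n^2\le C\nu z_n^2$. Hence Lemma \ref{le:conf} applies as soon as
$z_n'/z_n\ge B-c_1\nu^2$, where $c_1>0$ is absolute and $B$ depends only on $L$ and
$n_0$. With these constants, $z_n$ satisfies this inequality by construction. We
then take $n_1$ so large that the two assumptions on $T_*$ hold.

At time $T_*$, the mass $nh_n^2$ occupies an area smaller than $h_n^2$, for every
$n$. This contradicts the boundedness of $\theta^+$.\qed

\begin{rem}{\bf (The singularity forms at a positive time)}\\
For $(P_\e)$ we have $\|\nabla u\|_{C^\alpha}\le C_\alpha\|\theta\|_{C^\alpha}$
uniformly in $\e$. Along characteristics, this bounds the $C^\alpha$ norm of the
densities on a short time interval. So the solution given by Theorem \ref{th:ex}
for the above datum is initially H\"older continuous.
\end{rem}

\section{Non-uniqueness}

We place a sequence of \emph{cells} on the axis $x_1=0$, accumulating at the
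origin. Each cell contains a heavy positive wall and a light negative wall. The
negative wall is in unstable equilibrium, and the instability is faster in the
smaller cells. When the negative wall of one cell moves to the left, it creates a
weak stress that pushes the negative wall of the next larger cell to the left.
The times needed for these steps are summable, so an arbitrarily small
perturbation reaches a fixed cell in bounded time.

\subsection{Construction of the datum}

Let $\lambda=1/200$. There is $0\le W\in C_c^\infty(\R\setminus\{0\})$ such that
\[
\tfrac14\Lambda W\le\lambda\ \text{ on }\R,\qquad\tfrac14\Lambda W(0)=-1 .
\]
Indeed, $\Lambda\sqrt{(1-x_2^2)_+}$ equals $1$ on $(-1,1)$ and
$1-|x_2|/\sqrt{x_2^2-1}$ outside, and the latter tends to $-\infty$ at $\pm1$. It
suffices to mollify, translate and multiply by a constant.

Put $g(z)=-G_W(z,0)$. This function is smooth and odd, and
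$g'(0)=\int W(y)/(4\pi y^2)\,dy=1$. By \eqref{K0}, $|g'|\le1$ everywhere. Fix
$c_0\in(0,1)$ such that $g(z)/z\ge\frac34$ for $|z|\le2c_0$.

Fix an integer $r>\max(p,2)$. For a large parameter $q$, let
\[
\ell=q^{-r},\quad N=q\log q,\quad\delta=e^{-N/40},\quad\mu=\delta^4,\quad
D=\delta^{-8},\quad\eta=\mu D^{-2}=\delta^{20}.
\]
Note that $\delta$ decays faster than any power of $q$. We choose first $q$ large,
then $a$ small depending on $q$, and then $n_0$ large depending on $q$ and $L$. The
constants $C$ depend only on $W$ and $\chi$.

The \emph{unit cell} has positive density $\chi_a(x_1)W(x_2)$ and negative density
$\mu\chi_a(x_1)\chi_\delta(x_2)$. The \emph{upper cell of level $n$} is $q^n$ times
the unit cell, evaluated at $\ell^{-n}x-De_2$. The \emph{lower cell} is its image
under $x\mapsto-x$. We define the following data by \eqref{data}.
\begin{itemize}
\item The central part of $\rho_0^\pm$ consists of all the cells of levels
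$n\ge n_0$.
\item The central part of $\rho^\pm_{0,M,\tau}$, where $|\tau|\le1$, consists of
the levels $n_0\le n\le M$. The negative density of the upper cell of level $M$ is
translated by $\tau\delta^{1/2}\ell^Me_1$, and that of the lower cell by the
opposite vector.
\end{itemize}
All these data are centrally symmetric. The level $n$ contributes to
$\rho_0^\pm$ a smooth periodic function, supported in strips of width $C\ell^n$,
whose gradient is at most $C(q,a)q^n$. Since $q^{r-1}\ell<1$, we have
$\rho_0^\pm\in W^{1,r-1}_{loc}$ and $\rho^\pm_{0,M,\tau}\to\rho_0^\pm$ in this space
as $M\to\infty$, uniformly in $\tau$. In fact the same holds in $W^{1,p'}_{loc}$
for every $p'<r$, and in particular for $p'=\max(p,2)$. So the entropies converge
as well.

The \emph{units of level $n$} are $\ell^n$ for length, $q^{-n}$ for time, $q^n$ for
density and $(q\ell)^n$ for stress. The equations of a cluster are invariant under
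this scaling. In these units, a cell of level $n+j$ is centered at
$\pm D\ell^je_2$ and has mass at most $Cm_j$, where $m_j=(q\ell^2)^j$. We denote by
$c_n^\pm(t)$ and $s_n^\pm(t)$ the means and standard deviations of $x_1$ for the
two packets of the upper cell of level $n$, in the units of level $n$.

\subsection{The cascade}

\begin{pro}\label{pr:casc}{\bf (Transmission of the perturbation)}\\
Consider a centrally symmetric global solution of finite entropy with datum
$\rho^\pm_{0,M,-1}$. For $n_0\le n\le M$,
\begin{equation}\tag{$A_n$}
c_n^-\le10\,\delta^{1/2}\ \text{ on }[0,2N],\qquad
c_n^-\le-c_0/2\ \text{ on }[N,2N].
\end{equation}
\end{pro}

\pf{Proposition \ref{pr:casc}}
We take $n_0$ so large that $2Nq^{-n_0}\le T_0$ and $C_Lq^{-n_0}D\le\delta^{23}$.
Lemma \ref{le:plane} then applies, and $u_b(0,t)=0$ by central symmetry.

We first show, by induction on increasing $n<M$, that the stress $U_n$ created
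through $K_0$ by the two cells of level $n$ satisfies, in the units of level $n$,
\begin{equation}\tag{$B_n$}
|U_n(0,x_2,t)|\le\delta^{23}\,t\,|x_2|/D\qquad\text{for }|x_2|\le D/2,\ t\le2\log q .
\end{equation}
This is done in Steps 1 and 2. We then prove $(A_n)$ by induction on decreasing
$n$, in Steps 3 and 4. In each step we use the units of level $n$, and $t\le2N$.

\step{Step 1 (the outer stress of a cell)}
Let $n\le M$, and assume $(B_k)$ for $n_0\le k<n$. Let $u_{out}$ be the sum of
$u_b$ and of the stresses of the levels $k<n$. We estimate it for $|x_2|\le2D$.

In its own units, the level $n-j$ is evaluated at time $q^{-j}t\le2\log q$ and at
height at most $2D\ell^j$. By $(B_{n-j})$, after changing units, it contributes at
most $2\delta^{23}q^{-2j}t$ on the axis $x_1=0$. By \eqref{K0}, the
$x_1$-derivative of its contribution is at most $Cq^{-j}D^{-2}$. Since
$|u_b|\le C_Lq^{-n}|x|$, we obtain
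\begin{equation}\label{out}
|u_{out}|\le C\delta^{23}+CD^{-2}|x_1| .
\end{equation}

A cell of level $n+j$, $j\ge0$, is at vertical distance at least $D\ell^j/2$ from
every other cell. It therefore exerts on them a stress at most
$CD^{-1}(q\ell)^j$. So each cell of level at least $n$ is a cluster whose outer
stress is bounded by $CD^{-1}(1+|x_1|)$. Lemma \ref{le:conf}, with
$\gamma=\sigma=C/D$, shows that a cell of level $n+j$ is supported in
\begin{equation}\label{supp}
|x_1|\le C(m_j+D^{-1})^{1/2}(1+t)^{1/2}.
\end{equation}
In particular $|x_1|\le C\sqrt N$ on all these cells, and if $n<M$,
\begin{equation}\label{crude}
|c^-_{n+1}(qt)|\le C\sqrt{q(1+t)} .
\end{equation}

Let $\vt^\pm$ be the upper cell of level $n+j$, $j\ge1$, and put
$p_j=\int x_1(\vt^+-\vt^-)$. By \eqref{sym}, only the outer stress changes
$\int x_1(\vt^++\vt^-)$. This quantity is thus bounded by
$\mu m_j\delta^{1/2}+Cm_jD^{-1}N^{3/2}\le2\mu m_j\delta^{1/2}$, and so
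$p_j=-2\int x_1\vt^-+O(\mu m_j\delta^{1/2})$. With \eqref{supp}, we get
\begin{equation}\label{pj}
p_1=-2\mu m_1\ell\,c^-_{n+1}(qt)+O(\mu m_1\delta^{1/2}),\qquad
|p_j|\le C\mu m_j(m_j+\delta)^{1/2}(1+t)^{1/2}.
\end{equation}
The corresponding moment of the lower cell is $-p_j$.

For $x$ in the upper cell of level $n$, and $y$ in the upper or lower cell of
level $n+j$, Taylor's formula gives
\[
K_0(x-y)=-\frac{x_1-y_1}{4\pi D^2(1\mp\ell^j)^2}+O(ND^{-3}).
\]
This leads us to define
\[
F(t)=\frac1{4\pi D^2}\sum_{j=1}^{M-n}\big[(1-\ell^j)^{-2}-(1+\ell^j)^{-2}\big]\,p_j(t).
\]
The bracket is positive and comparable to $\ell^j$. For $n<M$, \eqref{pj} yields
\begin{equation}\label{F}
F(t)=\eta\alpha\Big(-c^-_{n+1}(qt)+O\big(q^{-2}\sqrt{1+t}\big)\Big),
\end{equation}
where $\alpha>0$ is a constant comparable to $q\ell^4$. Indeed, the terms $j\ge2$
have relative size $q^2\ell^4\sqrt{1+t}$. For $n=M$ we have $F=0$.

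From now on we drop the index $n$, write $\vt^\pm$ for the upper cell of level
$n$, and set $X=|c^+|+|c^-|+s^++s^-$. By \eqref{K0}, the lower cell of level $n$
exerts on it a stress at most $CD^{-2}(|x_1|+X)$. Collecting the above estimates,
the outer stress $f$ of $\vt^\pm$ satisfies on their supports
\begin{equation}\label{f}
|F|\le\eta,\qquad |f-F|\le\delta\eta+CD^{-2}(|x_1|+X),\qquad |f|\le\mu .
\end{equation}
The two packets of the cell are at a vertical distance bounded from below. So
their drifts $b^+=f-K_0*\vt^-$ and $b^-=-f-K_0*\vt^+$ satisfy
\begin{align}
|b^+-f|&\le C\mu\min(1,|x_1|+X),\label{bp}\\
|b^-+f-g(x_1-c^+)|&\le C\delta|x_1-c^+|+Cs^+ .\label{bm}
\end{align}
In \eqref{bm} we compared $\vt^+$ with the wall $W\delta_{\{x_1=c^+\}}$, and used
that the negative packet lies within $\delta$ of the central line of the cell.

\step{Step 2 (the linear regime)}
Let $n<M$. Define $t_1$ by $\eta e^{t_1}=\delta^{1/2}$, so that
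$2\log q<t_1<N/2$. We claim that
\begin{equation}\label{boot}
X(t)\le10\,\eta e^t\qquad\text{for }t\le t_1 .
\end{equation}
This holds strictly at $t=0$, since $a$ is small. We assume it up to some time and
improve it. We also take $a$ so small that $y_0\le\delta\eta$ in each use of Lemma
\ref{le:thin}.

By \eqref{f} and \eqref{bp}, the norm of $b^+-F$ in the normalized space
$L^2(\vt^+)$ is at most $C\delta\eta e^t$. Lemma \ref{le:thin} with $\nu=1$ gives
$s^+\le CN\delta\eta e^t$. By \eqref{bm}, the norm of $b^-+F-g(x_1-c^+)$ in the
normalized space $L^2(\vt^-)$ is then at most $CN\delta\eta e^t$. Since $g$ is
$1$-Lipschitz, the standard deviation of $b^-$ is at most $s^-+CN\delta\eta e^t$.
The line mass of $\vt^-$ satisfies
$\frac14\Lambda(\mu\chi_\delta)\le C\mu\delta^{-2}=C\delta^2$. We apply Lemma
\ref{le:thin} with $C\delta^2$ in place of $\lambda$ and with $\nu=1+C\delta^2$.
Since $\delta^2N\le1$, we find
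\begin{equation}\label{s}
s^++s^-\le CN^2\delta\eta e^t .
\end{equation}

Let $d=c^+-c^-$. We average the drifts, and use $g(z)=z+O(|z|^3)$ and
$|d|^3\le C\delta\eta e^t$. This gives
\[
(c^+)'=F+O(\delta\eta e^t),\qquad d'=d+2F+O(N^2\delta\eta e^t).
\]
Therefore
\begin{equation}\label{d}
|c^+|\le\eta t+C\delta\eta e^t,\qquad
d(t)=e^t\Big(2\int_0^te^{-t'}F(t')\,dt'+O(N^3\delta\eta)\Big).
\end{equation}
Thus $X\le2|c^+|+|d|+s^++s^-\le5\eta e^t$, which proves \eqref{boot}.

We now prove $(B_n)$. For $|x_2|\le D/2$, the derivative
$\partial_2U_n(0,x_2,t)$ is a signed sum of four integrals $\int\Phi\vt$ over
packets, where $\Phi(y)=\partial_2K_0((0,x_2)-y)$. On the strips of these packets,
$|\nabla\Phi|\le CD^{-3}$ and $|\nabla^2\Phi|\le CD^{-4}$. By \eqref{sym},
\[
\Big|\frac d{dt}\int\Phi\vt\Big|\le CD^{-4}+CD^{-3}\int|b|\vt .
\]
By \eqref{f}--\eqref{boot}, $\int|b|\vt\le C\eta e^t\le D^{-1}$ for $t\le2\log q$.
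So $|\partial_t\partial_2U_n|\le CD^{-4}\le\delta^{23}/D$. Moreover
$U_n(0,x_2,0)=0$, because the cells of level $n<M$ are initially even in $x_1$,
and $U_n(0,0,t)=0$ by central symmetry. This gives $(B_n)$. Hence the conclusions
of Step 1 hold for all $n\le M$, and those of Step 2 for all $n<M$.

\step{Step 3 (a displaced negative wall stays displaced)}
Suppose that, at some time $t_0\le N/2$,
\begin{equation}\label{start}
c^-(t_0)\le-\delta^{2/3},\qquad s^-(t_0)\le\delta^{4/3}.
\end{equation}
We claim that $c^-\le0$ on $[t_0,2N]$ and $c^-\le-c_0/2$ on $[N,2N]$.

By \eqref{f} and \eqref{bp}, $|b^+|\le C\mu$ on $[0,2N]$. Lemma \ref{le:thin} with
$\nu=\lambda$ shows that the positive wall stays in place:
\[
|c^+|+s^+\le CN\mu e^{2\lambda N}=CN\delta^{18/5}\le\delta^3 .
\]
Hence $b^-=g(x_1)+O(\delta|x_1|+\delta^3)$, and so $b^-\le x_1/2$ for
$-2c_0\le x_1\le-\delta$.

Let $\Psi$ be smooth and non-decreasing, equal to $0$ on $(-\infty,-2]$ and to $1$
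on $[-1,\infty)$. Put
\[
\zeta(t)=\min\big(\delta e^{(t-t_0)/2},c_0\big),\qquad
Q(t)=\frac1\mu\int\Psi(x_1/\zeta)\,\vt^- .
\]
By Chebyshev's inequality, $Q(t_0)\le C\delta^{4/3}$. By \eqref{sym},
\[
Q'\le\frac{C\mu}{\zeta^2}+\frac1{\mu\zeta}\int\Psi'(x_1/\zeta)
\Big(b^--\frac{\zeta'}\zeta x_1\Big)\vt^-\le C\delta^2 ,
\]
because the integrand is non-positive. So $Q\le C\delta^{4/3}$ up to time $2N$.
With \eqref{supp}, we get $c^-\le-(1-Q)\zeta+C\sqrt N\,Q\le-\zeta/2$. Since
$\zeta=c_0$ for $t\ge t_0+N/20$, the claim follows.

\step{Step 4 (conclusion)}
For $n=M$, \eqref{start} holds at $t_0=0$, and Step 3 gives $(A_M)$.

Let $n<M$ and assume $(A_{n+1})$. Then $-c^-_{n+1}(qt)$ is at least
$-10\delta^{1/2}$ for $t\le\log q$, and at least $c_0/2$ for
$\log q\le t\le2\log q$. For later times we use \eqref{crude}. By \eqref{F},
\[
\int_0^{t_1}e^{-t}F\,dt\ge\eta\alpha\Big(\frac{c_0}2(q^{-1}-q^{-2})-10\delta^{1/2}
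-Cq^{-3/2}\sqrt{\log q}\Big)\ge\frac{c_0\,\eta\alpha}{4q}.
\]
The ratio $\alpha/q$ is comparable to $q^{-4r}$, which is much larger than
$\delta^{1/6}$. So \eqref{s} and \eqref{d} give \eqref{start} at $t_0=t_1$. Step 3,
together with \eqref{boot} on $[0,t_1]$, proves $(A_n)$.\qed

\subsection{Proof of Theorem \ref{th:nu}}

Given $T>0$, fix $n\ge n_0$ such that $t_*=Nq^{-n}\le T$. For the solutions in
Proposition \ref{pr:casc} with $M\ge n$, we can write
\[
c_n^-(N)=J,\qquad J:=\int_{\T^2}\varphi\,\theta^-(t_*),
\]
where $\varphi$ is a fixed smooth function that is odd in $x_1$. Let
$J_{M,\e}(\tau)$ be the value of $J$ for the solution of $(P_\e)$ with datum
$\rho^\pm_{0,M,\tau}$. This is a continuous function of $\tau$, and it is odd by
mirror symmetry.

The solutions of $(P_\e)$ with these data are centrally symmetric, and so are
their limits as $\e\to0$. Propositions \ref{pr:comp} and \ref{pr:casc} therefore
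give
\[
\limsup_{\e\to0}J_{M,\e}(-1)\le-c_0/2 .
\]
Let $|\gamma|<c_0/2$. By the intermediate value theorem, for every $M\ge n$ there
are $\e_M\le1/M$ and $\tau_M\in[-1,1]$ such that $J_{M,\e_M}(\tau_M)=\gamma$.

We now let $M\to\infty$ and apply Proposition \ref{pr:comp} with $\omega=1$. We
obtain a global solution of finite entropy, with datum $\rho_0^\pm$, for which
$J=\gamma$. It satisfies \eqref{entropy}, and by Lemma \ref{le:sym} it satisfies
\eqref{energy} with equality. Different values of $\gamma$ give solutions that
differ at time $t_*\le T$.\qed

\end{document}
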